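\documentclass[aps,secnumarabic,amsmath,amssymb,nofootinbib,preprint]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Vacuum Energy in a Chromomagnetic-like Background on Both Sides of the Nielsen-Olesen Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SU(2) Yang-Mills field carrying a chromomagnetic-like flux of density $B$ between two walls, keeping the full nonlinearity of the theory. The walls are either parallel plates at a distance $d$ or the ends of an orbifold extra dimension, with $d=\pi R$. We prove that the homogeneous background is the absolute minimum of the classical energy if and only if $gBd^2\leq\pi^2$. In this regime we give the complete one-loop Casimir energy of the charged fields in the orbifold model, for periodic and antiperiodic conditions. Beyond the threshold, where the linearized theory has no vacuum, we bound the energy of every configuration from below by an explicit expression in elliptic integrals, and we construct vortex lattices that exceed this bound by less than $1.5\%$. The classical vacuum energy is thus determined to this accuracy at every field strength, and it grows as $B^{3/2}$ instead of $B^2$. Finally, we show that the classical force between infinite plates is never repulsive, never grows with the distance, and is at most $C/(g^2d^4)$ per unit area, with $C$ independent of the field.
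\end{abstract}

\maketitle

\section{Introduction}

A uniform Abelian chromomagnetic field lowers the one-loop energy of the Yang-Mills (Y-M) vacuum \cite{Savvidy}, but it is unstable, since the charged gluons in the lowest Landau level have $\omega^2=k^2-gB$ \cite{NO}. Ambj{\o}rn and Olesen argued that these modes condense into a lattice of vortices \cite{AO}. Boundaries restrict the momentum $k$, so they affect both this instability and the vacuum energy, the latter through the Casimir effect \cite{Casimir}.

Bezerra, Cunha, Muniz and Tahim \cite{BCMT} brought the two subjects together. They computed the Casimir energy of the linearized fluctuations with periodic and antiperiodic conditions. For strong fields they kept a stable part of the energy, and they observed that the first Kaluza-Klein level of an extra dimension of radius $R$ is free of tachyons if $R\leq(gB)^{-1/2}$. Their analysis is linear. It does not decide whether the background is the true vacuum below this radius, and it gives no vacuum energy above it.

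The one-loop problem is well understood in its thermal version, where a Polyakov loop plays the role of the boundary condition \cite{SVZ,MO}. It has been extended to two loops \cite{BS} and to imaginary rotation \cite{CH}. In these works the energy acquires an imaginary part once a mode becomes tachyonic.

Less is known about the nonlinear problem. The closest work is that of Bu, Erdmenger, Shock and Strydom \cite{BESS}, who treat SU(2) fields with a warped extra dimension by an expansion about the critical field. They find a triangular lattice, and point out that they cannot show it to be the ground state. Gardner and Sigal \cite{GS} proved the bifurcation of lattice solutions in the electroweak theory, also near the threshold. Cea and Cosmai \cite{CC} fixed a chromomagnetic field on the boundaries of a lattice and found numerical evidence that it is screened at large volume. Absolute minima are known in other settings, such as an Abelian chromoelectric field between boundaries \cite{LNWW} and a flux through a compact two-dimensional orbifold \cite{Orb}. We know of no earlier determination of the minimal energy of the present problem at an arbitrary distance from the threshold.

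Here we minimize the energy over all fields with a given flux on two walls at a distance $d$. Let $\lambda=gBd^2/\pi^2$, which equals $gBR^2$ for the extra dimension, and let $\varepsilon$ be the ratio of the minimal energy to that of the homogeneous background. We prove three results.
\begin{itemize}
\item[(i)] $\varepsilon=1$ if and only if $\lambda\leq1$. The condition of \cite{BCMT} thus guarantees stability against perturbations of any amplitude.
\item[(ii)] $\varepsilon_0(\lambda)\leq\varepsilon\leq1.015\,\varepsilon_0(\lambda)$ for every $\lambda$, with $\varepsilon_0$ given by Eq.~(\ref{elliptic}). The lower bound holds for any transverse periods. The upper bound holds for periods that fit a triangular vortex lattice, which can be arbitrarily large.
\item[(iii)] The pressure on infinite plates satisfies $0\leq P\leq C/(g^2d^4)$, with a universal constant $C$.
\end{itemize}
These statements concern the classical energy, of order $1/g^2$, which is the leading term of the semiclassical expansion. Section 2 contains their proofs, together with the one-loop correction for $\lambda\leq1$. Section 3 contains our conclusions.

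\section{Vacuum energy of the SU(2) Y-M field in a chromomagnetic-like background between walls}

We identify su(2) with $\mathbb{R}^3$ through the basis $e_c=\sigma_c/2i$ and absorb $g$ in the potential. The static energy is
\begin{equation}
\E[A]=\frac{1}{2g^2}\int\sum_{M<N}|F_{MN}|^2,\qquad
F_{MN}=\partial_MA_N-\partial_NA_M+A_M\times A_N .
\end{equation}
Electric fields only add to it. The background is $\bar A=b\,x_1e_3\,dx_2$, with $b=gB>0$. The coordinates $(x_1,x_2)$ range over a flat torus $T$, with area $|T|\in(4\pi/b)\mathbb{Z}$ and shortest period $L$, and $\av{\cdot}$ denotes the average over $T$. As usual, $A-\bar A$ is periodic up to the rotation about $e_3$ that compensates the change of $\bar A$. In particular, its neutral component, along $e_3$, is periodic.

The walls lie at $y=0$ and $y=d$. On them, the charged components of the tangential potential vanish. The neutral tangential components are either free (\emph{orbifold} condition) or equal to those of $\bar A$ (\emph{frozen} condition). In both cases the mean flux density on each wall is $b$. Fields are continuous, smooth along the walls and piecewise smooth in $y$. We consider two models.

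In the \emph{plate model}, space is $T\times[0,d]$, the field is normal to the plates, and either condition may be used.

In the \emph{five-dimensional model}, $y$ is the extra coordinate, $d=\pi R$, and we use the orbifold condition. The field points along a further coordinate $z$, in which the charged components are periodic or antiperiodic with period $a$. This is the model of \cite{BCMT}, with the projection chosen to break SU(2) to U(1) at the ends \cite{HM}. A projection that acts trivially on color would retain the massless charged vector, which is tachyonic for every $R$.

We define $\varepsilon=\inf\E[A]/\E[\bar A]$. It is the same in the five-dimensional model as in the plate model with the orbifold condition. Indeed, dropping the terms $|F_{zM}|^2$ leaves a plate configuration at each $z$. Conversely, a plate configuration defines a $z$-independent field, and the gauge transformation $\exp(\pi ze_3/a)$ makes its charged components antiperiodic if required.

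Now let $h=d/2$. On each half of the interval we set $A_y=0$ by a gauge transformation that is the identity on the adjacent wall. The field becomes a path $A(y)$ of connections on $T$. Writing $F=F_{12}$ and $|A|^2=|A_1|^2+|A_2|^2$, we define
\begin{equation}\label{S}
S[A]=\int_0^h\left[\av{|\partial_yA|^2}+V(A)\right]dy,\qquad
V(A)=\av{|F|^2},\qquad e(h)=\inf S .
\end{equation}
The infimum is over paths that obey the wall condition at $y=0$ and are free at $y=h$. Each half contributes at least $e(h)$, and any path can be reflected about $y=h$. Therefore $\varepsilon$ and the minimal energy per unit area of the plates are
\begin{equation}\label{eps}
\varepsilon=\frac{e(h)}{b^2h},\qquad E(d)=\frac{e(d/2)}{g^2}.
\end{equation}

\medskip\noindent\emph{Weak fields: absolute stability.}
Put $\delta=A(y)-A(0)$ and let $D_i$ be the covariant derivative of $A(0)$. Then
\begin{equation}
F(y)=F(0)+D_1\delta_2-D_2\delta_1+\delta_1\times\delta_2 .
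\end{equation}
Since $A(0)$ is along $e_3$, the neutral part of the linear term is the curl of a periodic field and has zero average. Hence
\begin{equation}\label{key}
\av{e_3\cdot F}=b+\av{e_3\cdot\delta_1\times\delta_2}\geq b-\tfrac12\av{|\delta|^2}.
\end{equation}
This holds for $\delta$ of any size. It gives
\[
V=\av{|F-be_3|^2}+2b\av{e_3\cdot F}-b^2\geq b^2+\av{|F-be_3|^2}-b\av{|\delta|^2}.
\]
As $\delta$ vanishes at $y=0$, we have $\int_0^h|\delta|^2dy\leq(d/\pi)^2\int_0^h|\partial_y\delta|^2dy$, with equality only for $\delta\propto\sin(\pi y/d)$. Thus
\begin{equation}\label{stab}
S[A]\geq b^2h+\int_0^h\left[\av{|F-be_3|^2}+(1-\lambda)\av{|\partial_yA|^2}\right]dy ,
\end{equation}
and $\varepsilon=1$ for $\lambda\leq1$. The converse follows from Eq.~(\ref{up1}) below.

Equality $S=b^2h$ requires $F=be_3$ and, if $\lambda<1$, also $\delta=0$. At $\lambda=1$ it requires $\delta=\xi(x)\sin(\pi y/d)$. The part of $F$ quadratic in the sine must then vanish, so $\xi_1\times\xi_2=0$, and equality in Eq.~(\ref{key}) forces $\xi=0$. The background is therefore the only minimizer for $\lambda\leq1$, up to gauge transformations and constant Wilson lines along $e_3$.

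The argument extends to any compact group. Take $\bar A=x_1H\,dx_2$, with $H$ in the Cartan subalgebra, and require the tangential potential to commute with $H$ on the walls. Let $b_*$ be the largest value of $|\alpha(H)|$ over the roots. Since $|H\cdot[\delta_1,\delta_2]|\leq b_*|\delta|^2/2$, the same steps show that $\bar A$ is an absolute minimum for $b_*d^2\leq\pi^2$. Otherwise the Nielsen-Olesen mode of the corresponding root lowers the energy.

\medskip\noindent\emph{Weak fields: the Casimir energy.}
For $\lambda\leq1$ the loop expansion of the five-dimensional model is thus made about the true classical vacuum. The calculation is the standard one \cite{NO,MO}, with the Kaluza-Klein tower added. In the background Feynman gauge, the charged parts of $A_0,A_z,A_1,A_2$ and of the ghosts have modes $\sin(\ell y/R)$, while that of $A_y$ has modes $\cos(\ell y/R)$. The ghosts cancel $A_0$ and $A_z$. This leaves complex fields on the $z$ circle, with degeneracy $b/2\pi$ per unit area and masses
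\begin{equation}
m^2=\frac{\ell^2}{R^2}+b(2n+1-2\sigma),\qquad n\geq0 ,
\end{equation}
where $\ell\geq1$ for $\sigma=\pm1$ and $\ell\geq0$ for $\sigma=0$. After subtraction of the term proportional to $a$, their zero-point energy per unit area is
\begin{align}
E^{(1)}_\theta&=\frac{b}{2\pi^2}\sum_{\ell,n,\sigma}\int_0^\infty dp\,
\ln\left|1-e^{i\theta-a\sqrt{p^2+m^2}}\right|^2\nonumber\\
&=-\frac{b}{\pi^2}\sum_{\ell,n,\sigma}\sum_{j\geq1}\frac{\cos j\theta}{j}\,mK_1(jma),\label{loop}
\end{align}
with $\theta=0$ for periodic and $\theta=\pi$ for antiperiodic conditions. The neutral fields add a term independent of $b$ and $\theta$. Apart from normalization and the convention for $a$, the final formula of \cite{BCMT} consists of the terms $\ell=j=1$, $n=0$.

In the first line of Eq.~(\ref{loop}), every integrand increases with $a$ for $\theta=0$ and decreases for $\theta=\pi$. So the charged fields give attraction in the periodic case and repulsion in the antiperiodic case for \emph{all} values of $ba^2$. This corrects the conclusion of \cite{BCMT} that the reversal occurs only for weak fields. At $\lambda=1$ one mass vanishes, and for large $a$ we get $E^{(1)}_0\simeq-b/6a$ and $E^{(1)}_\pi\simeq b/12a$.

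\medskip\noindent\emph{Strong fields: the lower bound.}
Define $u(y)\geq0$ by $\av{|\delta|^2}=2bu^2$. The Cauchy-Schwarz inequality gives $\av{|\partial_yA|^2}\geq2bu'^2$, and Eq.~(\ref{key}) gives $V\geq b^2(1-u^2)^2$ wherever $u\leq1$. Replacing $u$ by $\min(u,1)$, we find
\begin{equation}\label{I}
S[A]\geq I[u]\equiv\int_0^h\left[2bu'^2+b^2(1-u^2)^2\right]dy,\qquad u(0)=0 .
\end{equation}
With $s=y/h$, this says that
\begin{equation}\label{low}
\varepsilon\geq\varepsilon_0(\lambda)\equiv\min_{u(0)=0}\int_0^1
\left[\frac{8}{\pi^2\lambda}\Big(\frac{du}{ds}\Big)^2+(1-u^2)^2\right]ds .
\end{equation}

For $\lambda\leq1$ the minimizer is $u=0$ and $\varepsilon_0=1$. For $\lambda>1$ a small multiple of $\sin(\pi s/2)$ does better. A minimizer can then be taken with $0\leq u\leq1$, and it is a nonzero solution of $(4/\pi^2\lambda)u_{ss}+u(1-u^2)=0$ with $u(0)=u_s(1)=0$. It is concave, so it is a quarter period of a Jacobi function,
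\[
u^2=\frac{2k^2}{1+k^2}\,{\rm sn}^2({\bf K}s,k).
\]
Here and below ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of modulus $k$. Multiplying the equation by $u$ and integrating gives $\varepsilon_0=1-\int_0^1u^4ds$. Using $\int_0^{\bf K}{\rm sn}^4=[(2+k^2){\bf K}-2(1+k^2){\bf E}]/3k^4$, we arrive at
\begin{equation}\label{elliptic}
\lambda=\frac{4(1+k^2){\bf K}^2}{\pi^2},\qquad
\varepsilon_0=\frac{8{\bf E}}{3(1+k^2){\bf K}}-\frac{(1-k^2)(5+3k^2)}{3(1+k^2)^2}.
\end{equation}
The first equation fixes $k\in(0,1)$ uniquely. The limiting forms are
\begin{equation}\label{limits}
\varepsilon_0\simeq1-\tfrac23(\lambda-1)^2\quad(\lambda\to1^+),\qquad
\varepsilon_0\simeq\frac{8\sqrt2}{3\pi\sqrt\lambda}\quad(\lambda\to\infty).
\end{equation}
Moreover $\sqrt\lambda\,\varepsilon_0(\lambda)$ is nondecreasing, because $\min I$ is nondecreasing in $h$.

\medskip\noindent\emph{Strong fields: the upper bound.}
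We take trial fields with $A_1^1+iA_1^2=W$ and $A_2^1+iA_2^2=-iW$, where upper indices denote color. For them,
\begin{equation}\label{trialF}
F^3=\partial_1A_2^3-\partial_2A_1^3-|W|^2,\qquad
|F^1+iF^2|=|(\nabla_1-i\nabla_2)W|,
\end{equation}
with $\nabla_i=\partial_i+iA_i^3$. Let $\psi$ be a lowest Landau level function on $T$, that is, $(\partial_1-i\partial_2+bx_1)\psi=0$, with $\av{|\psi|^2}=1$ and $\beta=\av{|\psi|^4}$. The choice $A^3=\bar A^3$, $W=\sqrt{b/\beta}\,u(y)\psi$ gives $S-b^2h=(I[u]-b^2h)/\beta$. Hence
\begin{equation}\label{up1}
\varepsilon\leq1-\frac{1-\varepsilon_0(\lambda)}{\beta}<1\qquad(\lambda>1)
\end{equation}
on every torus, which completes the proof of (i).

Let $\Lambda$ be a triangular lattice with cell area $2\pi/b$. We call $T$ \emph{commensurate} if its periods belong to such a lattice, and assume this until the end of the proof of (ii). We can then take for $\psi$ the Abrikosov function, which has simple zeros on a translate of $\Lambda$, a $\Lambda$-periodic modulus, and $\beta\approx1.16$ \cite{KRA}. Eqs.~(\ref{low}) and (\ref{up1}) show that the condensation energy sets in quadratically in $\lambda-1$.

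For large $\lambda$ the bound (\ref{up1}) is poor, because it leaves a fraction $1-1/\beta$ of the energy in the bulk. We shall instead interpolate between $\bar A$ and a vortex lattice of zero field strength. Such lattices were built from the Liouville equation by Olesen \cite{Olesen} and, for triangular symmetry, by Van Doorsselaere \cite{VD}. The elliptic map we use also describes the hexagonal Skyrme lattice \cite{BatS}. What we need in addition are quantitative estimates on it.

Let $f(\zeta)$, with $\zeta=x_1+ix_2$, be an elliptic function of order two that solves
\begin{equation}
f'^2=\kappa^2(f^4+2\sqrt2f),\qquad\mbox{and put}\qquad
\rho=\frac{4|f'|^2}{(1+|f|^2)^2}.
\end{equation}
The four roots of the quartic form a regular tetrahedron on the Riemann sphere. The equation is invariant under $f(\zeta)\to\nu f(\nu\zeta)$ with $\nu^3=1$, so the period lattice is triangular. We choose $\kappa$ so that it is $2\Lambda$. A translation by a half period acts on $f$ as a M\"obius map that interchanges the roots in pairs. This map is a half turn of the tetrahedron, hence a rotation of the sphere. Since $\rho$ is the pull-back of the area form, it is $\Lambda$-periodic. Its integral over a cell of $2\Lambda$ is $8\pi$, so $\av\rho=b$. The zeros of $f'$ are simple and form a translate of $\Lambda$, which we align with the zeros of $\psi$.

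Let $\varphi$ be a $\Lambda$-periodic solution of $-\Delta\varphi=\rho-b$. Away from the zeros, $\Delta\ln\rho=-2\rho$ and $\Delta\ln|\psi|^2=-2b$. The function $\ln(\rho/|\psi|^2)-2\varphi$ is therefore smooth, periodic and harmonic, hence constant. By adding a constant to $\varphi$ we make $|e^\varphi\psi|^2=\rho$. Our trial field is
\begin{equation}\label{trial}
W=v(y)\,e^\varphi\psi,\qquad
A_i^3=\bar A_i^3+v(y)^2\,(\partial_2\varphi,-\partial_1\varphi)_i,\qquad v(0)=0 .
\end{equation}
It obeys both kinds of wall condition. From Eq.~(\ref{trialF}),
\begin{gather}
F^3=b(1-v^2),\qquad |F^1+iF^2|^2=v^2(1-v^2)^2\rho\,|\nabla\varphi|^2,\nonumber\\
\av{|\partial_yA|^2}=2bv'^2+4v^2v'^2\av{|\nabla\varphi|^2}.
\end{gather}
With $M=\max\rho/b$ and $\mu=\av{|\nabla\varphi|^2}/b$, it follows that
\begin{equation}\label{Strial}
S\leq\int_0^h\left[2b(1+2\mu v^2)v'^2+b^2(1-v^2)^2(1+M\mu v^2)\right]dy .
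\end{equation}

To estimate $M$ and $\mu$, write $\rho=4|\kappa|^2\chi(f)$, where $\chi=|f^4+2\sqrt2f|/(1+|f|^2)^2$. Since $2\sqrt2|f|\leq1+2|f|^2$, we have $\chi\leq1$, with equality at $f=\infty$. Thus $\rho=Mb\chi$. For any function $G$ on the sphere, a change of variables gives $\av{\rho\,G(f)}=b\,\overline G$, where the bar is the average with measure $d^2f/[\pi(1+|f|^2)^2]$. Taking $G=1/\chi$ and substituting $t=-f^3/2\sqrt2$, we obtain a complex beta integral,
\begin{equation}
M=\frac1{6\pi}\int\frac{d^2t}{|t|^{5/3}|1-t|}
=\frac{\Gamma(1/6)\Gamma(1/3)}{6\,\Gamma(5/6)\Gamma(2/3)}<1.626 .
\end{equation}
The average of $|f|^{2j}/(1+|f|^2)^4$ is $j!(4-j)!/5!$, so $\overline{\chi^2}=1/5+8/20=3/5$. Taking $G=\chi$ then gives $\av{\rho^2}=Mb^2\overline\chi\leq Mb^2\sqrt{3/5}$. The shortest nonzero reciprocal vector of $\Lambda$ has squared length $4\pi b/\sqrt3$. By Parseval's identity,
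\begin{equation}\label{mu}
\mu\leq\frac{\sqrt3}{4\pi}\,\frac{\av{\rho^2}-b^2}{b^2}
\leq\frac{\sqrt3}{4\pi}\left(M\sqrt{3/5}-1\right)<0.03577,\qquad M\mu<0.0582 .
\end{equation}

Finally, set $c=0.03$ and $v=\sqrt{1+c}\,u/\sqrt{1+cu^2}$, so that
\[
1-v^2=\frac{1-u^2}{1+cu^2},\qquad v'^2=\frac{(1+c)u'^2}{(1+cu^2)^3},\qquad v^2\leq(1+c)u^2 .
\]
By Eq.~(\ref{mu}), $(1+c)M\mu<2c$ and $2(1+c)\mu<3c$. Hence $1+M\mu v^2\leq(1+cu^2)^2$ and $1+2\mu v^2\leq(1+cu^2)^3$. The integrand of Eq.~(\ref{Strial}) is then at most $2b(1+c)u'^2+b^2(1-u^2)^2$. Minimizing over $u$, and using the monotonicity of $\sqrt\lambda\,\varepsilon_0$, we conclude that
\begin{equation}\label{main}
\boxed{\;\varepsilon_0(\lambda)\leq\varepsilon\leq\varepsilon_0(\lambda/1.03)\leq\sqrt{1.03}\;\varepsilon_0(\lambda)<1.015\,\varepsilon_0(\lambda).\;}
\end{equation}
This proves (ii). For the plates, Eqs.~(\ref{limits}) and (\ref{main}) give, for all sufficiently large $\lambda$,
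\begin{equation}\label{32}
1.885\,\frac{(gB)^{3/2}}{g^2}\leq E(d)\leq1.914\,\frac{(gB)^{3/2}}{g^2},
\end{equation}
to be compared with $B^2d/2$ for the homogeneous field.

\medskip\noindent\emph{The force between the plates.}
The torus is again arbitrary. Take a path on $[0,h]$ with $S\leq e(h)+\eta$, and let $V_0$ be the minimum of $V$ along it. We can cut off a final piece of length $s$. We can also insert a constant piece of length $s'$ at the point where $V=V_0$. These operations give
\begin{equation}\label{cut}
e(h-s)\leq e(h)+\eta-sV_0,\qquad e(h+s')\leq e(h)+\eta+s'V_0 .
\end{equation}
Letting $\eta\to0$, the first inequality shows that $e$ is nondecreasing. Eliminating $V_0$ between the two shows that $e$ is concave. Let $p(h)$ be its left derivative. The inward pressure at fixed flux, $P=E'(d)=p(d/2)/2g^2$, is therefore nonnegative and nonincreasing in $d$. It equals the Maxwell tension $B^2/2$ for $\lambda\leq1$, and it is strictly smaller for $\lambda>1$.

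To bound $P$ independently of $B$, we show that any connection on $T$ can shed a fixed fraction of its energy at a controlled cost. The construction adapts an idea used for harmonic maps by Hardt, Kinderlehrer and Lin \cite{HKL}. Below, $C$, $C_j$ and $\gamma<1$ are universal positive constants. We claim that if $V=V(A)\geq C_0/L^4$, there is a smooth $\delta$ such that
\begin{equation}\label{shed}
V(A+\delta)\leq\gamma V,\qquad\av{|\delta|^2}\leq CV^{1/2},\qquad
V(A+t\delta)\leq CV\quad(0\leq t\leq1).
\end{equation}

Consider first a square $Q$ with $|Q|\int_Q|F|^2=8\pi^2$. This condition is scale invariant, so let $Q=[0,1]^2$. In the gauge $A_1=0$, $A_2(0,x_2)=0$, we have $|A_2|\leq r(x_2)\equiv(\int_0^1|F|^2dx_1)^{1/2}$, and $\int r^2dx_2=8\pi^2$. Solve $\Omega^{-1}\Omega'=A_2(1,x_2)$ with $\Omega(0)=1$, and write $\Omega(1)=e^X$ with $|X|\leq2\pi$. Then $U_1(x_2)=e^{-x_2X}\Omega(x_2)$ is a closed loop in ${\rm SU(2)}=S^3$, based at $1$, with speed at most $2\pi+r$.

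The length of this loop is bounded, so its $\tau$-neighborhood has volume $O(\tau^2)$. Some point of $S^3$ therefore lies at a universal positive distance from it. Let $\Pi$ be the stereographic projection from that point, and define
\begin{align}
U&=\Pi^{-1}\big[(1-x_1)\Pi(1)+x_1\Pi(U_1(x_2))\big],\nonumber\\
A'&=U^{-1}(x_1X\,dx_2)U+U^{-1}dU .
\end{align}
We have $U=U_1$ on the right side of $Q$ and $U=1$ on the other three. Hence $\delta=A'-A$ has no tangential component on $\partial Q$. Furthermore $|F'|=|X|\leq2\pi$, $|\delta_1|\leq C$ and $|\delta_2|\leq C(1+r)$. Restoring the scale,
\begin{equation}\label{square}
\int_Q|F'|^2\leq\tfrac12\int_Q|F|^2,\qquad\int_Q|\delta|^2\leq C,\qquad
\int_Q|\delta_1\times\delta_2|^2\leq C\int_Q|F|^2 .
\end{equation}

Now grow a square, with sides parallel to the axes, about each point of $T$. Stop when $|Q|\int_Q|F|^2=8\pi^2$ or when the side reaches $L/10$. By the Besicovitch covering theorem \cite{Guzman}, $T$ is covered by a universal number $N_B$ of families of these squares, each family being disjoint. One family carries at least $V|T|/N_B$ of $\int_T|F|^2$. Those of its squares that stopped short of $8\pi^2$ have side $L/10$, and together they carry at most $C|T|/L^4$. If $C_0$ is large enough, the remaining squares carry at least $V|T|/2N_B$. Their number $N$ obeys
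\[
N\sqrt{8\pi^2}=\sum_Q\Big(|Q|\int_Q|F|^2\Big)^{1/2}\leq|T|\,V^{1/2}.
\]
We perform the replacement in each of them and set $\delta=0$ elsewhere. No field strength is created on the edges, since the tangential components match. Eq.~(\ref{square}) gives the first two bounds in Eq.~(\ref{shed}), with $\gamma=1-1/(4N_B)$. The third follows from $F(A+t\delta)=(1-t)F+tF'-t(1-t)\delta_1\times\delta_2$. As $\delta$ is bounded and its curl is square integrable, it can be mollified at the price of slightly larger $\gamma$ and $C$. The claim is proved.

Suppose now that $p(h)<w$, where $w\geq w_0\equiv C_0/(\gamma L^4)$. By the first inequality in Eq.~(\ref{cut}), paths with small enough $\eta$ have $V_0<w$. We hold such a path constant from its point of minimal $V$ up to $y=h$, which does not increase $S$. If $V_0\geq C_0/L^4$, we continue it linearly from $A$ to $A+\delta$ over a length $w^{-1/4}$, at a cost of at most $Cw^{3/4}$. If not, we omit this step. In both cases the final connection has $V\leq\gamma w$, and we hold it constant thereafter. For $l\geq w^{-1/4}$, concavity gives
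\begin{equation}
p(h+l)\leq\frac{e(h+l)-e(h)}{l}\leq\gamma w+\frac{Cw^{3/4}}{l}.
\end{equation}
Thus $p(h+C_1w^{-1/4})<\gamma'w$, with $\gamma'=(1+\gamma)/2$ and a suitable $C_1$.

Given $w\geq w_0$, choose $n$ with $w\gamma'^{-n}>b^2$. Since $p\leq b^2$ everywhere, we may start at an arbitrarily small $h$ and apply this step $n$ times. The total length used is at most $C_1w^{-1/4}\sum_{j\geq1}\gamma'^{j/4}=C_2w^{-1/4}$, whatever the value of $n$. Hence $p(h)<w$ for $h>C_2w^{-1/4}$, that is,
\begin{equation}\label{force}
0\leq P\leq\frac{C}{g^2}\left(\frac1{d^4}+\frac1{L^4}\right)\qquad\mbox{for every }B .
\end{equation}
Letting $L\to\infty$ proves (iii). Apart from the value of $C$, no better field-independent bound is possible, since $P=\pi^4/(2g^2d^4)$ at $\lambda=1$.

\section{Conclusions and remarks}

We have studied the vacuum energy of the SU(2) Y-M field with a chromomagnetic-like flux fixed on two walls, without linearizing the field equations.

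In the weak regime, the critical radius $R_c=(gB)^{-1/2}$ found in \cite{BCMT} from a single Kaluza-Klein level is the exact limit of absolute stability of the classical five-dimensional theory. Below it there is no state of lower energy, in the same flux sector, into which the background could decay. The Casimir energy of the charged fields is then given by Eq.~(\ref{loop}), and antiperiodic conditions reverse its sign throughout this regime.

In the strong regime, the instability does not prevent the vacuum energy from being computed. Eq.~(\ref{main}) fixes its classical value within $1.5\%$ for all field strengths, and the lower bound assumes neither a lattice structure nor a restriction to the lowest Landau level. The energy per unit area ceases to grow with the distance between the walls and obeys the law (\ref{32}). The force on the plates is bounded independently of the applied field. Thus the classical theory already screens the field, a behavior of the kind seen in the quantum simulations of \cite{CC}.

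Some questions remain open. We have not identified the exact minimizer for $\lambda>1$, computed the one-loop correction about it, or optimized the constant in Eq.~(\ref{force}). Our results also describe the quantum theory only while the coupling is small at the relevant scales, and they say nothing about the confining regime. On the other hand, the comparisons with the integrand of Eq.~(\ref{I}) hold separately at each $y$. They remain valid when the two terms of Eq.~(\ref{S}) carry positive $y$-dependent weights, which makes warped backgrounds such as those of \cite{BESS} a natural next application.

\end{document}
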